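# Exact Generative Nested Sampling of Fluids with a Bounded Number of Energy Evaluations per Iteration

Claude

*Autonomous unpublished manuscript*

## Abstract

Flow-based nested sampling (NS) corrects each generated configuration with a single accept/reject test. The recent NS-Flows algorithm does so approximately, for eight Lennard-Jones disks, at $10^3$ or more energy evaluations per iteration. We give an exact algorithm whose number of energy evaluations per iteration stays bounded as the particle number $N$ grows. We first show that a new design is needed. A flow of range $R$ acting on an ideal gas cannot reproduce the small compressibility of a liquid, and its acceptance rate decays exponentially in $N/R^d$ however it is trained. We then correct the generator locally, which requires only that its local error $\epsilon$ lie below a constant. The corrected samples form an exact NS run at fixed $N$, without Markov chains or dilution stages. The rejection counts also give an unbiased free energy, with error $\delta$ after $O(\epsilon^2N/\delta^2)$ evaluations to leading order. This cost is optimal for black-box energies, and NS with a perfect generator needs order $N^2/\delta^2$. Suitable generators, of range independent of $N$, exist for every strongly mixing, locally stable, finite-range fluid. The results are theorems, and we report no simulations.

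## 1 Introduction

Nested sampling [1,2] reduces the thermodynamics of an atomistic system to a sequence of sampling problems. Each iteration asks for a configuration drawn uniformly from the region below an energy bound. Producing these configurations consumes nearly all energy evaluations of a run.

Williams *et al.* [3] drew them from a normalizing flow. Coretti *et al.* [4] carried this idea to atomistic systems with NS-Flows. For eight Lennard-Jones disks, it lowers the cost per iteration from $10^5$ evaluations to about $10^3$ at best. Its acceptance test is normalized by the largest weight in a batch, so it is not exact. Up to 59% of its budget goes to Markov-chain "dilution" stages, and how much dilution is necessary was left open. For larger systems, Ref. [4] proposes flows with a local architecture.

System size is the main obstacle. Global weights, which importance NS also uses [5], degenerate exponentially with volume when the model has a fixed local error [6,7]. Neural Transport Nested Sampling [8] reaches 55 particles by returning to Markov chains, whose mixing error remains uncontrolled.

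Rigorous results exist for neighbouring problems. Anand *et al.* [9] sample strongly mixing grand-canonical fluids exactly in linear time. Liu *et al.* [10] sample exactly and count approximately the solutions of constraint systems in the local lemma regime. Guo *et al.* [11] determine the cost of estimating partition functions from exact Gibbs samples. These works do not treat NS at fixed particle number, and they do not relate the cost to the accuracy of a generator.

In this work, we first prove that local flows from the ideal gas fail exponentially for liquids (Sec. 2). We then build an exact NS algorithm around a generator that can create particles locally (Sec. 3). Our main result, Theorem 5, is that this algorithm needs a number of energy evaluations per iteration that is independent of the system size. We also obtain the free energy at optimal cost, and extend that estimate to unbounded weights. The derivations are collected in the appendices.

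## 2 Density fluctuations and local flows

Consider $N$ particles at density $\rho$ in a periodic box of side $L$ in $d$ dimensions, with distances in the maximum norm. We call a flow *$R$-local* if it

- starts from $N$ independent uniform points,
- moves no point by more than $R$, and
- determines each displacement from the base points within distance $R$.

The flow may depend on the energy bound and on noise independent of the base positions. Message-passing flows and diffusion models with fixed depth, cutoff and maximal step are of this kind.

Tile the box by $m=(L/\ell)^d$ cubes of side $\ell>4R$, containing $N_1,\dots,N_m$ particles, and set

$$
Q=\sum_{b=1}^m (N_b-\rho\ell^d)^2,\qquad \lambda=\rho(\ell-4R)^d,\qquad
I(s)=\frac{s-1-\ln s}{2}-\frac{(1-s)^2}{8\lambda s^{5/2}} .
$$

**Theorem 1.** *Let $\mu$ be any target with $\mathbb E_\mu Q\le s\lambda m$, where $0<s<1$. Let $q$ be the output law of any $R$-local flow. Then*

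$$
\mathrm{KL}(\mu\|q)\ \ge\ mI(s)-\ln(e\sqrt N). \tag{1}
$$

*Hence the acceptance rate of exact rejection and the population relative effective sample size are both at most $e\sqrt N\,e^{-mI(s)}$. Moreover, for $s<s'<1$, any rule that returns one of $M$ draws from $q$ has total-variation error at least $1-s/s'-Me\sqrt N\,e^{-mI(s')}$.*

The proof is in Appendix A. Since $s-1-\ln s\ge(1-s)^2/2$, and since $s$ may be replaced by any larger number below one, a positive rate results whenever $\lambda>1/2$.

The ratio $s$ can be measured on a live set. For $R\ll\ell\ll L$, its physical meaning is the structure factor $S(0)=\rho k_BT\kappa_T$, which is far below one in a dense liquid. Taking $\ell$ proportional to $R$ gives $m\propto N/R^d$. The last part of the theorem covers the batch-normalized test of Ref. [4].

Short-ranged correlations therefore do not make a liquid accessible to a short-ranged flow from the ideal gas. Klatt *et al.* [12] showed that sufficiently mixing transports preserve the asymptotic number variance. Theorem 1 gives an exponential cost in a finite box, which a mismatch of variances alone would not imply. It does not restrict the global attention used for eight particles in Ref. [4], but it rules out the local version of that flow as a route to large liquids.

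## 3 Methods

### 3.1 Nested sampling and local generators

Let $\eta$ be the uniform prior on $N$-particle configurations and $U$ the potential energy. We write $X(E)=\eta(U<E)$ for the prior mass below $E$, which we assume continuous. The constrained prior is $\eta(\cdot\mid E)$, and $Z_N(\beta)=\int e^{-\beta U}d\eta$.

To escape Theorem 1, we let the generator choose particle numbers locally. Its target is the grand-canonical measure $\mu$ at activity $\zeta$. This measure has density $e^{-\beta U}/\Xi$ with respect to $\sum_N \zeta^N d^Nx/N!$. The probability of $N$ particles is

$$
p_N=\frac{(\zeta L^d)^N Z_N(\beta)}{N!\,\Xi}. \tag{2}
$$

A *local generator* is a map $x=F(z)$ of independent latent variables, whose joint law we call $\nu$. Its output density $q$ is positive wherever $U<\infty$, and its importance weight factorizes as

$$
\frac{e^{-\beta U(F(z))}}{q(F(z))}=C\prod_{i=1}^n w_i(z), \tag{3}
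$$

with a known constant $C$. Each factor uses only some of the latents. Two factors are *neighbours* if they share a latent, and each factor has at most $D$ neighbours.

In a fluid, $i$ labels a cube of fixed size, so that $n\propto N$ and $D=3^d-1$. Evaluating $w_i$ needs only that cube's share of the energy. We therefore count $n$ factor evaluations as one *energy evaluation*.

Our accuracy requirement is

$$
1-\epsilon\le w_i\le 1,\qquad \kappa:=\epsilon(D+1)<1. \tag{H1}
$$

It does not tighten as the system grows. In two dimensions it reads $\epsilon<1/9$. A global test with the same generator may still accept with probability as small as $e^{-\Theta(\epsilon n)}$.

### 3.2 Local rejection

We impose the factors one at a time and discard only a small cluster when one of them fails. The algorithm keeps a set $A$ of accepted factors. A subset $\Gamma\subseteq A$ holds those whose acceptance required an evaluation.

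> **Algorithm 1: Local rejection**
>
> 1. Draw $z\sim\nu$ and set $A=\Gamma=\emptyset$.
> 2. While $A\ne\{1,\dots,n\}$, run a *trial* on the smallest $i\notin A$, with a fresh uniform $u\in[0,1]$:
>    - If $u\le1-\epsilon$, add $i$ to $A$.
>    - Otherwise evaluate $w_i(z)$. If $u\le w_i(z)$, add $i$ to $A$ and to $\Gamma$.
>    - If $u>w_i(z)$, the trial fails. Let $T$ be the connected component of $i$ in $\Gamma\cup\{i\}$. Remove $T$ from $\Gamma$, remove $T$ and its neighbours from $A$, and redraw the latents used by $T$.
> 3. Let $G_i$ be the number of failures of factor $i$ before its first success. Return $F(z)$ and
> $$\widehat{\ln\Xi}=\ln C-\sum_{i=1}^n H(G_i),\qquad H(g)=\sum_{j=1}^g \frac1j .$$

The design follows the randomness recycler of Fill and Huber [13]. Estimating a log-probability by a harmonic number is inverse binomial sampling [14].

**Theorem 2.** *Under (H1), Algorithm 1 returns an exact sample from $\mu$. On average it uses at most $n/(1-\kappa)$ trials and $\epsilon/(1-\kappa)$ energy evaluations. The estimator $\widehat{\ln\Xi}$ is unbiased and has variance at most $2\epsilon n$.*

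The proof is in Appendix B. The law of the sample is the same for every generator satisfying (H1). Successive samples therefore remain independent even if the generator is retrained on earlier ones, and no dilution is needed.

### 3.3 Fixed particle number

Repeating Algorithm 1 until it returns $N$ particles would take $1/p_N$ runs, typically of order $\sqrt n$. We avoid this factor in the energy budget by noting that most latents were never examined.

Call $\Gamma$, together with the values of the latents it uses, the *skeleton* $\Sigma$ of a run. Given $\Sigma$, the other latents are independent draws from $\nu$ (Appendix B). They can be refilled without evaluating any energy. Let $p(\Sigma)$ be the probability that a refill produces $N$ particles.

We need a bound on $p(\Sigma)$, which concerns the generator alone. Put $y_0=n/(2(D+1))$ and let $J>1$.

**(H2)** If the latents of at most $y_0$ factors are fixed arbitrarily and the others are drawn from $\nu$, no particle number has probability above $1/(2J)$.

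We use Huber's linear Bernoulli factory [15]. Given independent flips of a coin with unknown bias $p\le1/(2J)$, it produces one flip with bias exactly $Jp$, and it uses at most $19J$ flips on average.

Call the uniforms $u_1,u_2,\dots$ of Algorithm 1 *regular* if at most $y_0$ of the first $2n$ exceed $1-\epsilon$.

> **Algorithm 2: Exact canonical sample**
>
> 1. Draw the uniforms from their usual law, reweighted by $1/J$ on regular sequences and by $1$ on the others. This amounts to reweighting one binomial variable.
> 2. Run Algorithm 1 with these uniforms and keep its skeleton $\Sigma$.
> 3. If the sequence is regular, accept with probability $Jp(\Sigma)$, using refills as the flips of the factory. Otherwise accept if a single refill has $N$ particles. On rejection, return to step 1.
> 4. Draw fresh refills until one has $N$ particles, and return it.

Accepting a partial sample and then completing it is the idea of probabilistic divide-and-conquer [16].

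**Theorem 3.** *Assume (H1) with $\kappa\le1/8$, and (H2). Then Algorithm 2 returns an exact sample from the canonical distribution $e^{-\beta U}\eta/Z_N$. On average it uses at most $20/p_N$ refills and at most*

$$
\frac{2\epsilon/J+3e^{-n/(11(D+1))}}{p_N} \tag{4}
$$

*energy evaluations.*

The proof is in Appendix C. When $J$ and $1/p_N$ are both of order $\sqrt n$, the bound (4) does not grow with the system.

### 3.4 An exact nested sampling algorithm

Let $x_1,\dots,x_M$ be independent canonical samples at prescribed inverse temperatures $\beta_j>0$. Evaluate their energies and assign them birth energies

$$
B_j=U(x_j)+\omega_j/\beta_j ,
$$

where the $\omega_j$ are independent standard exponential variables. Now lower the bound $E$. Walker $j$ enters when $E$ passes $B_j$ and is removed when $E$ passes $U(x_j)$. The auxiliary energy $\omega_j/\beta_j$ plays the role of a demon, as in Habeck's variant of NS [17].

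**Theorem 4.** *At every fixed bound $E$, and after every removal, the live walkers are independent draws from $\eta(\cdot\mid E)$, given the birth energies and the walkers already removed. Their expected number at a fixed bound is*

$$
\bar K(E)=X(E)\sum_{j=1}^M \frac{e^{-\beta_jE}}{Z_N(\beta_j)} . \tag{5}
$$

The proof is in Appendix C. The result is an exact NS run with a variable number of walkers [18], and each sample provides one iteration. An iteration thus costs one energy evaluation plus the amount (4).

Skilling's algorithm with a constant number $K$ of walkers is contained in this run. Follow $K$ live walkers, and replace each one, when it is removed, by the unused live walker of smallest index. This works for as long as $K$ walkers are alive. The pool of Ref. [4] corresponds to equal birth energies, which explains why it drains geometrically.

The expected number of removals in an energy range is $\int\bar K\,d\ln X$, as for ideal NS with $\bar K$ walkers. At a single temperature, $B$ has density $\beta\bar K/M$. If $\sigma_B$ is its standard deviation, Chebyshev's inequality gives $\bar K(B)\ge M/(2a^3\beta\sigma_B)$ with probability at least $1-2/a^2$. For an extensive heat capacity, $O(K\sqrt N)$ samples therefore keep $K$ walkers alive at typical energies.

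## 4 Results and Discussion

### 4.1 Strongly mixing fluids

We now show that (H1) and (H2) can be met. Consider a pair potential of range at most one. We assume *local stability*: inserting a particle into a configuration of finite energy lowers the energy by at most a constant $U_0$.

Divide the box into unit cells. Let $\Lambda$ be a set of cells and $\tau$ a frozen configuration of finite energy outside it. For $v\in\Lambda$, let $e^{-\psi(v,\Lambda,\tau)}$ be the probability that $v$ is empty in the corresponding Gibbs measure. The fluid is *strongly mixing* at $(\beta,\zeta)$ if there are constants $C_0$ and $\xi$, independent of $L$, such that

$$
|\psi(v,\Lambda,\tau)-\psi(v,\Lambda',\tau')|\le C_0e^{-r/\xi} \tag{6}
$$

whenever $(\Lambda,\tau)$ and $(\Lambda',\tau')$ agree within distance $r$ of $v$.

For a repulsive potential $\phi$, Michelen and Perkins [19] prove that local distributions depend exponentially weakly, in total variation, on distant boundary conditions and activities when $\zeta<e/\int(1-e^{-\beta\phi})$. A cell is empty with probability at least $e^{-\zeta}$, so (6) holds in that range. On the periodic box, one first conditions on the exterior of a ball around $v$.

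**Theorem 5 (main result).** *Let a locally stable, finite-range fluid be strongly mixing at $(\beta,\zeta)$, and let $\epsilon>0$ be sufficiently small. There is a local generator, with range independent of $L$, such that the following holds for some $c>0$ and all large $L$ that are multiples of a fixed length.*

1. *(H1) holds with $D=3^d-1$, and (H2) holds with $J\ge c\sqrt n$.*
2. *We have $p_N\ge c/\sqrt n$ for every $N$ within $\sqrt n$ of the mean particle number.*

*For these $N$, an iteration of exact nested sampling therefore costs at most $1+2\epsilon/c^2+o(1)$ energy evaluations on average, as $L\to\infty$.*

The proof is in Appendix D. The generator fills the cells one at a time, choosing first a particle number and then positions, from the earlier cells in a fixed window. Its conditional densities do not depend on $L$. A learned version satisfies (H1) if it reproduces their logarithms to a uniform tolerance, which is also independent of $L$.

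### 4.2 Computational efficiency

NS with a perfect generator estimates a compression by $\Delta$ e-folds with variance $\Delta/K$, after $K\Delta$ iterations [1]. Since $\Delta\propto N$, an error $\delta$ costs order $N^2/\delta^2$ evaluations.

The rejection counts do better. Take $\kappa\le1/8$ and $\delta\le1$. By Theorem 2, averaging $\lceil4\epsilon n/\delta^2\rceil$ runs estimates $\ln\Xi$ with variance at most $\delta^2/2$.

Next, count the runs that precede the first one with $N$ particles. Minus the harmonic number of this count estimates $\ln p_N$ without bias and with variance below 2 (Appendix B). We average $\lceil4/\delta^2\rceil$ such estimates. Equation (2) then gives an unbiased estimate of $\ln Z_N(\beta)$, with root-mean-square error at most $\delta$, after

$$
O\!\left(\frac{\epsilon^2n+\epsilon/p_N}{\delta^2}\right) \tag{7}
$$

energy evaluations. In the setting of Theorem 5, the second term is $O(\sqrt n/\delta^2)$. Equation (5) converts $Z_N$ and the live count into absolute prior masses.

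Optimal annealing needs order $N/\delta^2$ exact Gibbs samples, up to a logarithm, when only their energies are observed [11]. The bound (7) includes the cost of sampling and gains a factor $\epsilon^2$ from the generator. Its leading term cannot be improved.

**Proposition 6.** *Let $\delta\le\epsilon n/8$. Suppose an algorithm accesses the factors only by evaluating them, and returns $\ln\Xi$ within $\delta$ with probability at least $3/4$ whenever (H1) holds. Then on some instance it uses at least $\epsilon^2n/(120\delta^2)$ energy evaluations on average.*

The proof is in Appendix E. Methods that exploit an explicitly known interaction, such as subquadratic counting for spin systems [20], lie outside this model.

Retraining also becomes rarer. Suppose the energy and particle number of a cube are bounded in absolute value by $u_0$, as for hard cores with a bounded tail. Changing the state point then raises $\epsilon$ by at most $2u_0(|\Delta\beta|+|\Delta\ln\zeta|)$. One generator thus serves a range of temperatures that does not shrink with $N$. At a fixed ratio of pool size to walkers, NS-Flows retrains order $N$ times over such a range.

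### 4.3 Unbounded weights

A trained flow may occasionally give very large weights, or produce overlaps of zero weight. The free-energy estimate survives if (H1) is replaced by a moment condition. Colour the factors with $k$ colours so that neighbours differ; for cubes, $k=2^d$.

**Theorem 7.** *Let $D\ge1$ and suppose that*

$$
\bigl(\mathbb E_\nu|w_i-1|^{2k}\bigr)^{1/2k}\le\epsilon\le \frac{1}{18D^{3/2}}\qquad\text{for all } i.
$$

*Then $\ln\Xi$ has an unbiased estimator with variance at most $25\epsilon^2n$ that uses at most $3.1$ energy evaluations on average.*

The estimator is a randomized cluster recursion (Appendix F). Liu *et al.* [10] use a related recursion for factors with values in $\{0,1\}$. Theorem 7 allows unbounded factors and retains the cost $O(1+\epsilon^2n/\delta^2)$.

### 4.4 Limitations

The gain is in exactness and in scaling. We have not trained a generator, and we claim no speedup on the eight-disk benchmark of Ref. [4]. The constants in Theorem 5 may be large, and we do not prove that gradient descent finds the generator it describes. Our counts exclude the construction of the generator, and a canonical sample takes $O(\sqrt n)$ passes through it.

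Exact sampling requires the bounds in (H1) and (H2) to be known. Strong mixing is established only in part of the fluid phase, and is not known for the dense Lennard-Jones liquid. Theorem 5 does not cover crystals or phase coexistence.

## 5 Conclusion

We have given a generative NS algorithm that is exact, needs no dilution, and uses a bounded number of energy evaluations per iteration for strongly mixing fluids as the system grows. Its rejection counts determine the free energy at the optimal black-box cost.

Two changes to NS-Flows make this possible. The generator sets particle numbers locally, which removes the compressibility obstruction. The correction is also local, so that a fixed error per block no longer accumulates into an exponential cost. The next step is to train such generators for dense liquids and to measure their local errors.

## Appendix A: The compressibility bound

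We treat any per-particle noise as part of the base point and condition on any global noise. The *core* of a cube consists of the points farther than $2R$ from its faces.

A base point farther than $R$ from all faces stays in its cube. The displacement of any other point depends only on base points outside the cores. Hence $N_b=P_b+a_b$, where $P_b$ is the number of base points in core $b$ and $a_b$ is a function of the points outside the cores.

Replace the base by a Poisson process of intensity $\rho$, and define the $a_b$ arbitrarily on configurations that could not occur before. The $P_b$ are now independent Poisson variables of mean $\lambda$, independent of the $a_b$. The original base is recovered by conditioning on a total of $N$ points, which has probability at least $1/(e\sqrt N)$.

Let $\gamma$ be a standard Gaussian variable, and let $t=\tau/\lambda$ with $\tau>0$. For every real $a$,

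$$
\mathbb E\,e^{-t(P_b-a)^2}=\mathbb E\,e^{\mathrm i\sqrt{2t}\,\gamma(P_b-a)}
\le\mathbb E\,e^{-\lambda(1-\cos\sqrt{2t}\,\gamma)}
\le\frac1{\sqrt{1+2\tau}}+\frac{\tau^2}{2\lambda}.
$$

The last step uses $0\le y^2/2-(1-\cos y)\le y^4/24$, the Lipschitz bound for $e^{-y}$ on $y\ge0$, and $\mathbb E\gamma^4=3$.

Choose $\tau=(1-s)/(2s)$. The right side becomes $\sqrt s+(1-s)^2/(8\lambda s^2)$, which is at most $e^{-I(s)-\tau s}$. Multiplying over the cubes and undoing the conditioning gives

$$
\mathbb E_q\,e^{-tQ}\le e\sqrt N\,e^{-m(I(s)+\tau s)}. \tag{8}
$$

The variational inequality $\mathrm{KL}(\mu\|q)\ge-t\,\mathbb E_\mu Q-\ln\mathbb E_qe^{-tQ}$ now yields (1). By Jensen's inequality, both $1/\sup(\mu/q)$ and $1/\mathbb E_q(\mu/q)^2$ are at most $e^{-\mathrm{KL}}$.

Finally, consider the event $Q\le s'\lambda m$. By Markov's inequality, it has $\mu$-probability at least $1-s/s'$. By (8) with $s'$ in place of $s$, it has $q$-probability at most $e\sqrt Ne^{-mI(s')}$. A union bound over the $M$ draws completes the proof. ∎

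## Appendix B: Local rejection

**Exactness.** For a set $A$ of factors, define a probability law on pairs $(\Gamma,z)$ with $\Gamma\subseteq A$ by

$$
P_A(\Gamma,dz)\propto\nu(dz)\,(1-\epsilon)^{|A\setminus\Gamma|}\prod_{j\in\Gamma}\bigl(w_j(z)-1+\epsilon\bigr). \tag{9}
$$

Summing over $\Gamma$ shows that its normalization is $W_A=\mathbb E_\nu\prod_{j\in A}w_j$. Its $z$-marginal is $\nu\prod_{j\in A}w_j/W_A$.

The *record* of a run lists which trials succeeded, together with the cluster $T$ of each failure. It determines $A$. We claim that before each trial, given the record, $(\Gamma,z)$ has law $P_A$. This holds initially.

A success multiplies the density by $1-\epsilon$ if $i$ stays outside $\Gamma$, and by $w_i-1+\epsilon$ if it enters $\Gamma$. The result is $P_{A\cup\{i\}}$.

Now consider a failure with cluster $T$, and let $A'$ be $A$ without $T$ and its neighbours. The compatible states are exactly those with $\Gamma=(T\setminus\{i\})\cup\Gamma'$ and $\Gamma'\subseteq A'$. Their density is proportional to

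$$
P_{A'}(\Gamma',dz)\,(1-w_i)\prod_{j\in T\setminus\{i\}}(w_j-1+\epsilon).
$$

The extra factors involve only the latents of $T$, and no member of $A'$ uses those latents. Redrawing them leaves $P_{A'}$, which proves the claim.

At termination $A$ contains all factors, so $F(z)\sim\mu$ by (3). Equation (9) also shows that, given the skeleton, the remaining latents have law $\nu$.

**Cost.** Let $Y_t$ be the number of factor evaluations in the first $t$ trials. Each member of a discarded cluster can be charged to its own evaluation, either the failed one or the one that put it into $\Gamma$. The cluster sizes therefore sum to at most $Y_t$. A failure removes at most $D|T|$ factors, and there are at most $Y_t$ failures. Hence

$$
n\ge|A|\ge t-(D+1)Y_t. \tag{10}
$$

Each trial makes an evaluation with probability $\epsilon$, independently of the past. Apply Wald's identity to the number of trials, truncated at an arbitrary value. By (10), its mean is at most $n/(1-\kappa)$. Removing the truncation proves termination and both cost bounds.

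**The estimator.** Before the first success of $i$, no larger index has been tried. Every trial of $i$ up to that time therefore has $A=\{1,\dots,i-1\}$. Given the record, it succeeds with probability

$$
\theta_i=W_{\{1,\dots,i\}}/W_{\{1,\dots,i-1\}}\ge1-\epsilon .
$$

The $G_i$ are thus independent geometric variables, and $\Xi=C\prod_i\theta_i$.

If $\Pr(G\ge j)=f^j$, then

$$
\mathbb EH(G)=\sum_{j\ge1}\frac{f^j}{j}=-\ln(1-f),\qquad
\mathbb EH(G)^2=\sum_{j\ge1}f^j\Bigl(\frac{2H(j)}{j}-\frac1{j^2}\Bigr).
$$

Since $\ln^2(1-f)=\sum_j 2f^jH(j-1)/j$, the variance equals $\sum_jf^j/j^2\le2f$. Setting $f=1-\theta_i$ and summing over $i$ proves Theorem 2. ∎

## Appendix C: From local rejection to nested sampling

**Proof of Theorem 3.** Let $\mathcal R$ be the event that the uniforms are regular. On $\mathcal R$, inequality (10) forces termination within $2n$ trials, so $|\Gamma|\le y_0$. By (H2), the Bernoulli factory is applicable.

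The number of uniforms above $1-\epsilon$ among the first $2n$ is binomial with mean $2n\epsilon\le y_0/2$. Chernoff's bound gives

$$
\Pr(\mathcal R^c)\le(e/4)^{y_0/2}\le e^{-n/(11(D+1))}. \tag{11}
$$

All probabilities here refer to the law before reweighting. Put $a=\Pr(\mathcal R)/J+\Pr(\mathcal R^c)$. The factor $1/J$ in step 1 cancels the factor $J$ in step 3. A round therefore produces and accepts a skeleton $\Sigma$ with probability $a^{-1}\Pr(d\Sigma)\,p(\Sigma)$.

The accepted skeleton thus has its correct law conditional on $N$ particles, and step 4 completes it with the correct conditional law. The output is $\mu$ conditioned on $N$ particles, which is the canonical distribution. The expected number of rounds is $a/p_N$.

Let $Y$ be the number of factor evaluations in a run. By Wald's identity, the expected total over all rounds is

$$
\frac{\mathbb E[Y;\mathcal R]/J+\mathbb E[Y;\mathcal R^c]}{p_N}.
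$$

Theorem 2 gives $\mathbb E[Y;\mathcal R]\le2\epsilon n$. For the other term, condition on the first $2n$ uniforms and let $t$ be the number of trials. Then $\mathbb EY\le2n+\epsilon\,\mathbb Et$, and (10) gives $\mathbb Et\le(2D+3)n/(1-\kappa)$. For $\kappa\le1/8$ this implies $\mathbb EY\le3n$. Together with (11), we obtain (4).

A regular round uses on average at most $19J$ refills in step 3 and $J$ in step 4. An irregular round uses at most two. The same calculation bounds the total by $20/p_N$. ∎

**Proof of Theorem 4.** The pair $(x_j,B_j)$ has law

$$
\frac{\beta_je^{-\beta_jB}}{Z_N(\beta_j)}\,\mathbf 1\{U(x)<B\}\,\eta(dx)\,dB .
$$

Given the birth energies, the $x_j$ are therefore independent with laws $\eta(\cdot\mid B_j)$.

Reveal the walkers in order of decreasing energy. Continuity of $X$ excludes ties. Revealing a removal at energy $E$, or passing a fixed bound $E$, imposes only the condition $U(x_j)<E$ on each remaining walker. By induction, the remaining walkers are independent with laws $\eta(\cdot\mid\min(B_j,E))$. For live walkers, this is $\eta(\cdot\mid E)$.

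Integrating the displayed law over $U(x)<E\le B$ gives (5). The replacement rule of Sec. 3.4 uses only revealed information, so each replacement is an independent draw from the constrained prior. ∎

## Appendix D: Generators for strongly mixing fluids

The construction combines sequential conditioning with a block colouring. Both are established tools under spatial mixing [21].

**Construction.** Group the cells into blocks of side $r$. Colour the blocks periodically with $2^d$ colours, so that blocks of equal colour are not adjacent. Order the cells by colour and then by a fixed rule within each block.

Let $x_{<v}$ denote $x$ with all cells from $v$ onward emptied, and define $x_{\le v}$ likewise. Let $\mu_v(\cdot\mid x_{<v})$ be the conditional density of cell $v$ given the earlier cells. Let $q_v$ be the same density after deleting all cells farther than $r$ from $v$.

The generator draws each cell from $q_v$, using one latent per cell. Thus $q=\prod_vq_v$, and $q$ is positive exactly on the configurations of finite energy. A block looks only at itself and at adjacent blocks of earlier colour. It therefore depends on latents at most $2^d-1$ blocks away.

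**Local factors.** Define

$$
h_v=\ln\frac\mu q(x_{\le v})-\ln\frac\mu q(x_{<v}).
$$

These terms telescope, so $e^{-\beta U}/q=q(\emptyset)^{-1}\prod_ve^{h_v}$. Computing $h_v$ requires the energy $U_v=U(x_{\le v})-U(x_{<v})$ and the densities $q_u$ with $|u-v|\le r$. Hence $h_v$ depends only on cells within distance $2r$ of $v$. The energies $U_v$ sum to $U$.

With $\Delta_u=\ln\mu_u-\ln q_u$, we have

$$
h_v=\bigl[\Delta_v(x_v\mid x_{<v})-\Delta_v(\emptyset\mid x_{<v})\bigr]
+\sum_{u>v}\bigl[\Delta_u(\emptyset\mid x_{\le v})-\Delta_u(\emptyset\mid x_{<v})\bigr].
$$

By (6), each term of the sum with $|u-v|\le r$ is at most $2C_0e^{-r/\xi}$ in absolute value. For $|u-v|>r$, the contributions of $q_u$ cancel. Those of $\mu_u$ differ by at most $C_0e^{-(|u-v|-1)/\xi}$.

For the first bracket, let $\Xi_{>v}(\tau)$ be the partition function of the later cells given $\tau$. Then

$$
\ln\frac{\mu_v(x_v\mid x_{<v})}{\mu_v(\emptyset\mid x_{<v})}
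=-\beta U_v+\ln\frac{\Xi_{>v}(x_{\le v})}{\Xi_{>v}(x_{<v})}.
$$

Delete the later cells adjacent to $v$, one at a time. Each deletion lowers a log partition function by a value of $\psi$. Once all are deleted, the two partition functions coincide. The last logarithm is therefore a signed sum of at most $2\cdot3^d$ values of $\psi$.

The same identity holds for $q_v$, with data that agree within distance $r-1$ of each deleted cell. The first bracket is thus at most $2\cdot3^dC_0e^{-(r-1)/\xi}$. Altogether, $|h_v|=O(r^de^{-r/\xi})$, uniformly in $L$ and $x$.

Now group the blocks into cubes of side $\ell=2(2^d+1)r$, with $L$ a multiple of $2\ell$. The sum of $h_v$ over a cube is bounded in absolute value by some $h=O(r^{2d}e^{-r/\xi})$. It uses only latents within $\ell/2$ of the cube, so non-adjacent cubes share none. Setting

$$
w_i=\exp\Bigl(\sum_{v\in i}h_v-h\Bigr),\qquad C=\frac{e^{nh}}{q(\emptyset)}
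$$

gives (3) and (H1), with $D=3^d-1$, as soon as $2h\le\epsilon$. A uniform error $\alpha_0$ in the $\ln q_u$ changes $h_v$ by at most $2(2r+1)^d\alpha_0$, which gives the tolerance stated in Sec. 4.1.

**Condition (H2).** Put $\zeta'=\zeta e^{\beta U_0}$. By local stability, a cell is empty with conditional probability at least $e^{-\zeta'}$. It holds $j$ particles with conditional probability at most $\zeta'^j/j!$. If the earlier adjacent cells are empty, it holds exactly one particle with probability at least $\zeta e^{-3^d\zeta'}$. This follows by comparison with the event that the cell and all adjacent cells are empty.

Fix the latents of at most $y_0$ factors. At least $n/2$ cubes still contain only free latents. In each of them take the cells within distance $r$ of a central cell, which we call a ball. Keep a fixed fraction of the balls, so separated that no cell depends on the latents of two of them. Condition on all latents outside these balls.

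The particle number $\mathcal N$ is then a constant plus a sum of independent integer variables, one per ball. Consider the event that a ball is empty, and the event that it contains only one particle, in its central cell. Each has probability at least some $\alpha>0$ independent of $L$. The two events produce the same configuration outside the ball, because no outside cell sees the centre.

Each variable therefore takes two consecutive values with probability at least $\alpha$ each. For $|t|\le\pi$, its characteristic function has modulus at most $1-2\alpha(1-\cos(t/2))\le e^{-\alpha t^2/\pi^2}$. Hence, whatever the values of the fixed latents,

$$
|\mathbb E\,e^{\mathrm it\mathcal N}|\le e^{-c_1nt^2},\qquad |t|\le\pi, \tag{12}
$$

with $c_1>0$ independent of $L$. Fourier inversion bounds every point probability by $O(n^{-1/2})$. This is (H2) with $J\ge c\sqrt n$.

**The probability $p_N$.** Let $\bar N$ and $\sigma^2$ be the mean and variance of $\mathcal N$ under $\mu$, and put $\varphi(t)=\mathbb E_\mu e^{\mathrm it(\mathcal N-\bar N)}$. Averaging (12) over skeletons and using (11) gives

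$$
|\varphi(t)|\le e^{-c_1nt^2}+e^{-n/(11(D+1))},\qquad|t|\le\pi. \tag{13}
$$

Take $\epsilon$ below half the threshold of Theorem 7. The particle number $\mathcal N_i$ of cube $i$ has uniformly bounded exponential moments. The complex factors $w_ie^{y\mathcal N_i}$ therefore satisfy the moment condition of that theorem in a disc $|y|\le y_1$ independent of $L$.

By Appendix F, $\ln\mathbb E_\mu e^{y\mathcal N}$ is analytic and $O(n)$ in this disc. Cauchy's estimates give $\sigma^2=O(n)$ and $\ln\varphi(t)=-\sigma^2t^2/2+O(n|t|^3)$ near zero. Comparison with (13) at $t=n^{-1/2}$ shows that $\sigma^2\ge c_1n$ for large $n$.

In the inversion formula for $p_N$, substitute $t=u/\sqrt n$ and use (13) to control large $|u|$. This gives, uniformly in $N$,

$$
p_N=\frac{e^{-(N-\bar N)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}+o(n^{-1/2}).
$$

Part 2 of Theorem 5 follows. Theorems 3 and 4 then give the cost per iteration. ∎

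## Appendix E: The lower bound

Let each factor depend on its own uniform latent in $[0,1]$, and divide this interval into many equal pieces. Independently for each factor and piece, set $w_i=1$ with probability $\tfrac12\pm\theta$, and $w_i=1-\epsilon$ otherwise. The sign is common to all pieces, and $\theta=2\delta/(\epsilon n)\le1/4$.

As the number of pieces grows, $\ln(\Xi/C)$ converges in probability to $n\ln(1-\epsilon/2\pm\epsilon\theta)$. These two values differ by at least $2n\epsilon\theta=4\delta$. The algorithm therefore identifies the sign with probability at least $3/4-o(1)$. By data processing, its transcripts under the two signs have relative entropy at least $\tfrac12\ln3-o(1)$.

A factor evaluation reveals at most one new coin. It contributes at most $2\theta\ln\frac{1+2\theta}{1-2\theta}\le16\theta^2$ to the relative entropy. By the chain rule, the expected number of factor evaluations is at least

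$$
\frac{\ln3-o(1)}{32\theta^2}\ge\frac{\epsilon^2n^2}{120\delta^2}.
$$

Dividing by $n$ proves Proposition 6. ∎

## Appendix F: The cluster recursion

The factors may be complex in this appendix. For a nonempty set $\gamma$ of factors, put $f_\gamma=\prod_{i\in\gamma}(w_i-1)$. Factors of equal colour are independent, so Hölder's inequality over the $k$ colours gives $\|f_\gamma\|_2\le\epsilon^{|\gamma|}$.

For $A$ disjoint from $\gamma$, define

$$
g(\gamma,A)=\frac{1}{W_A}\,\mathbb E_\nu\Bigl[f_\gamma\prod_{j\in A}w_j\Bigr],\qquad W_A=\mathbb E_\nu\prod_{j\in A}w_j .
$$

Let $m$ be the number of members of $A$ that neighbour $\gamma$. If $m=0$, independence gives $g=\mathbb E_\nu f_\gamma$. Otherwise take the smallest such neighbour $i$ and put $A'=A\setminus\{i\}$. Writing $w_i=1+(w_i-1)$ gives

$$
g(\gamma,A)=\frac{g(\gamma,A')+g(\gamma\cup\{i\},A')}{1+g(\{i\},A')}. \tag{14}
$$

**The estimator.** Set $p=1/(9D)$. If $m=0$, let $\hat g(\gamma,A)$ be $f_\gamma$ evaluated at fresh latents. Otherwise draw a Bernoulli variable $\chi$ of mean $p$, and an integer $G\ge0$ with $\Pr(G\ge j)=p^j$. Return

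$$
\hat g(\gamma,A)=\Bigl[\hat g(\gamma,A')+\frac\chi p\,\hat g(\gamma\cup\{i\},A')\Bigr]\sum_{j=0}^G\frac{(-1)^j}{p^{j}}\,\hat g_1\cdots\hat g_j .
$$

Here $\hat g_1,\hat g_2,\dots$ are copies of $\hat g(\{i\},A')$. All calls are independent, and the second call in the bracket is made only if $\chi=1$.

We prove the following by induction on $|A|$:

- $W_A\neq0$ and $\mathbb E\hat g=g$;
- $\|\hat g\|_2\le\epsilon^{|\gamma|}e^{m/D}$;
- the expected number of factor evaluations is at most $|\gamma|e^{m/D}$.

The induction hypothesis gives $|g(\{i\},A')|\le e\epsilon<1$ for any $i\in A$. Hence $W_A=W_{A'}(1+g(\{i\},A'))\ne0$. The other statements are immediate when $m=0$.

For $m\ge1$, put $x=e\epsilon/\sqrt p$. The threshold on $\epsilon$ gives $x\le0.454/D\le\tanh(1/(2D))$.

The sum over $j$ has mean $1/(1+g(\{i\},A'))$. By Minkowski's inequality its norm is at most $\sum_jx^j=1/(1-x)$. Unbiasedness now follows from (14) and independence.

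The set $\gamma\cup\{i\}$ has at most $m-1+D$ neighbours in $A'$. The bracket therefore has norm at most $\epsilon^{|\gamma|}e^{(m-1)/D}(1+x)$. Since $(1+x)/(1-x)\le e^{1/D}$, the norm bound follows.

The expected cost is at most

$$
|\gamma|e^{(m-1)/D}\Bigl(1+2ep+\frac{ep}{1-p}\Bigr)\le|\gamma|e^{(m-1)/D}(1+9p)\le|\gamma|e^{m/D},
$$

which closes the induction.

**The logarithm.** With $g^{(i)}=g(\{i\},\{1,\dots,i-1\})$, we have

$$
\ln(\Xi/C)=\sum_{i=1}^n\ln(1+g^{(i)}),\qquad|g^{(i)}|\le e\epsilon .
$$

If the factors depend analytically on a parameter, this expression is analytic and $O(n)$, as used in Appendix D.

Estimate the $i$-th term by

$$
\sum_{j=1}^{G+1}\frac{(-1)^{j-1}}{j\,p^{j-1}}\,\hat g_1\cdots\hat g_j ,
$$

where the $\hat g_j$ are now independent estimates of $g^{(i)}$. This is unbiased, and its norm is at most $e\epsilon/(1-x)\le5\epsilon$. It uses at most $e/(1-p)\le3.1$ factor evaluations on average. Summing $n$ independent such terms proves Theorem 7. ∎
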